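\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Dispersive estimates without spectral assumptions]{Dispersive estimates for matrix Schr\"odinger operators in dimension three without spectral assumptions}
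\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution generated by
\[
\cH=\begin{bmatrix}-\Delta+\mu-V_1&-V_2\\ V_2&\Delta-\mu+V_1\end{bmatrix}
\]
on $\R^3$, where $\mu>0$ and $V_1,V_2$ are real potentials in the scaling-critical Kato class. We prove that, up to an operator of bounded rank, $e^{it\cH}$ always maps $L^1$ to $L^\infty$ with norm $O(|t|^{-3/2})$. Embedded eigenvalues, threshold resonances, and Jordan blocks anywhere in the spectrum are allowed. Whenever the continuous spectral projection $P_c$ exists, $e^{it\cH}P_c$ has the expansion $|t|^{-1/2}F_t+O(|t|^{-3/2})$ of Erdo\u{g}an and Schlag, and we determine the smallest possible rank of $F_t$. The required decay is $\la x\ra^{-\beta}$ with $\beta>2$, rather than $\beta>10$, and this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=-\Delta+V$ on $\R^3$ with $V$ real. If $H$ has no eigenvalue or resonance in $[0,\infty)$, then $\|e^{itH}P_{ac}\|_{1\to\infty}\les|t|^{-3/2}$ for a large class of potentials. This goes back to Journ\'e, Soffer, Sogge~\cite{JSS}. Beceanu and Goldberg~\cite{BG} proved it for $V\in\cK_0$, the closure of $C_c^\infty$ in the norm
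\[
\|V\|_{\cK}=\sup_x\int\frac{|V(x')|}{|x-x'|}\,dx'.
\]
This class contains $L^{3/2,1}$, and hence all $V$ with $|V|\les\la x\ra^{-\beta}$, $\beta>2$. An obstruction at zero energy can produce a term of size $|t|^{-1/2}$, see Jensen, Kato~\cite{JK}. Expansions in the $L^1\to L^\infty$ norm were obtained by Erdo\u{g}an, Schlag~\cite{ES1}, Yajima~\cite{Yaj} and Beceanu~\cite{Bec2}. The last paper assumes $\la x\ra^2V\in L^{3/2,1}$ for a resonance and $\la x\ra^4V\in L^{3/2,1}$ for an eigenvalue.

This paper concerns the non-selfadjoint operator
\[
\cH=\cH_0+V=\begin{bmatrix}-\Delta+\mu&0\\0&\Delta-\mu\end{bmatrix}
+\begin{bmatrix}-V_1&-V_2\\V_2&V_1\end{bmatrix},
\]
with $\mu>0$ and $V_1,V_2$ real. It governs perturbations of a standing wave of a nonlinear Schr\"odinger equation. Its essential spectrum is $\Sigma=(-\infty,-\mu]\cup[\mu,\infty)$. When $\Sigma$ contains no eigenvalues or resonances, dispersive estimates are due to Cuccagna~\cite{Cuc}, Rodnianski, Schlag, Soffer~\cite{RSS} and Schlag~\cite{Sch}. Erdo\u{g}an and Schlag~\cite{ES2} allowed both at the thresholds $\pm\mu$, under the following hypotheses.

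\medskip
\noindent A1) $V_1>|V_2|$.\\
A2) $L_-:=-\Delta+\mu-V_1+V_2\ge0$.\\
A3) $|V_1|+|V_2|\les\la x\ra^{-\beta}$.\\
A4) $\cH$ has no eigenvalues in the interior of $\Sigma$.
\medskip

Let $I-P_s$ be the Riesz projection of the discrete spectrum, and let $P_c$ remove the threshold eigenfunctions as well. It is shown in~\cite{ES2} that $e^{it\cH}P_s$ is uniformly bounded on $L^2$ if $\beta>5$, and that for $\beta>10$ there are operators $F_t$ with
\begin{equation}\label{eq:ES}
\sup_t\|F_t\|_{1\to\infty}<\infty,\qquad
\big\|e^{it\cH}P_c-|t|^{-1/2}F_t\big\|_{1\to\infty}\le C|t|^{-3/2}.
\end{equation}
The authors expected $F_t$ to have finite rank in all cases. They also raised the problems of lowering $\beta$, of admitting embedded eigenvalues, and of dispensing with A2), which fails for excited states. For pure power ground states, A4) has recently been proved by Li, Yang~\cite{LY} (the cubic case) and Kim~\cite{Kim}. Results for matrix operators in dimensions one and two can be found in~\cite{Li,EG}.

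We address all four points. \emph{Our only standing assumption is $V_1,V_2\in\cK_0$.} The operator $\cH$ is symmetric for the bilinear form
\[
[f,h]=\int_{\R^3}(f_1h_1-f_2h_2)\,dx,
\]
and the symbol $\perp$ always refers to this form. Let $\cE_\lambda=\bigcup_m\ker(\cH-\lambda)^m\subset L^2$, and let $\cE$ be the span of all the $\cE_\lambda$. Let $C_0$ denote the continuous functions vanishing at infinity. For $\lambda=\pm\mu$, let $\cN_\lambda$ consist of those $k$ for which the distributions $(\cH-\lambda)^jk$ lie in $C_0$ for all $j\ge0$ and vanish for large $j$. This space contains $\cE_\lambda$, the resonances, and resonances that sit on top of a Jordan chain. Put $\cN_\lambda=\cE_\lambda$ for $\lambda\ne\pm\mu$, and $\cN=\cE+\cN_\mu+\cN_{-\mu}$.

\begin{theorem}\label{T:L2}
The space $\cN$ is finite-dimensional, and
\[
\sup_t\big|[e^{it\cH}f,h]\big|\le C\|f\|_2\|h\|_2\qquad\text{for }f,h\perp\cE.
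\]
One has $\sup_t\|e^{it\cH}P_s\|_{2\to2}<\infty$ if and only if $[\cdot,\cdot]$ is nondegenerate on $\ker(\cH-\lambda)$ for every $\lambda\in\Sigma$. This is the case under \emph{A2)}.
\end{theorem}

Our main estimate says that $\cN$ is the only obstruction to decay at the free rate.

\begin{theorem}\label{T:main}
For $f,h\in L^1\cap L^2$ and $t\neq0$,
\begin{align}
\big|[e^{it\cH}f,h]\big|&\le C|t|^{-3/2}\|f\|_1\|h\|_1&&\text{if }f,h\perp\cN,\label{eq:main}\\
\big|[e^{it\cH}f,h]\big|&\le C\big(|t|^{-3/2}+|t|^{-1/2}\big)\|f\|_1\|h\|_1&&\text{if }f,h\perp\cE.\label{eq:main2}
\end{align}
In particular, there are operators $K_t$ on $L^1\cap L^2$, of rank at most $2\dim\cN$, such that $\|e^{it\cH}-K_t\|_{1\to\infty}\le C|t|^{-3/2}$.
\end{theorem}

We say that \emph{$P_c$ exists} if there is a bounded projection $P_c$ on $L^2$ that commutes with $e^{it\cH}$ and has kernel $\cE$. By Lemma~\ref{L:Pc}, this happens exactly when $[\cdot,\cdot]$ is nondegenerate on $\cE$, and $P_c$ is then unique. Set
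\[
d=\dim\cN_\mu-\dim\{k\in\cN_\mu:\ |k(x)|\les\la x\ra^{-3}\}.
\]

\begin{theorem}\label{T:Pc}
Whenever $P_c$ exists, \eqref{eq:ES} holds for all $t\ne0$ with $\rank F_t\le2d$. Conversely, every family satisfying \eqref{eq:ES} has $\rank F_t\ge2d$ for large $|t|$. Thus one can take $F_t=0$ if and only if $d=0$.

Under \emph{A2)}, $P_c$ exists and $d\le4$. If $\mu$ is not an eigenvalue, then $d\le1$.
\end{theorem}

Section~\ref{sec:ex} shows that Theorems~\ref{T:main} and~\ref{T:Pc} fail for $\beta=2$. It also gives $V\in C_c^\infty$ for which $P_c$ does not exist, so that without A2) a formulation such as Theorem~\ref{T:main} is needed. Our $F_t$ is less explicit than the leading terms in \cite{ES2,Yaj,Bec2}, which are computed under stronger decay assumptions.

The proof uses the Wiener algebra method of \cite{Bec1,BG}. The closest earlier treatment of Jordan blocks in the $L^1\to L^\infty$ setting is by Goldberg~\cite{Gol}. He considers complex scalar potentials with no resonances and with integrable generalized eigenfunctions at zero. See Aafarani~\cite{Aaf} for expansions in weighted $L^2$, and An, Li~\cite{AL} for the role of orthogonality to a resonance in scalar space-time estimates. In our setting the threshold chains need not be integrable, and $[\cdot,\cdot]$ may vanish on them. We show that every member of a chain other than the top one is $O(|x|^{-3})$ and is a sum of even Riesz transforms of $L^1$ functions. The free resolvent acts on such functions as it does on $L^1$, so they can be removed by a Grushin problem (see~\cite{SZ} for this device). What remains is a finite matrix which, after rescaling, has a definite imaginary part.

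\section{Generalities}

Let $G(x)=(4\pi|x|)^{-1}$. We write $\lambda=\mu+z^2$ with $\Ima z\ge0$, and $R(z)=(\cH-\lambda)^{-1}$. The free resolvent $R_0(z)$ is convolution with
\[
G(x)\diag\big(e^{iz|x|},\,-e^{-\sqrt{2\mu+z^2}\,|x|}\big).
\]
The following standard facts are obtained by approximating $V$ in the Kato norm (cf.~\cite{BG}). The map $V:H^1\to H^{-1}$ is compact, $G*(|V|u)\in C_0$ for bounded $u$, and $VR_0(z)$ is compact on $L^1$ for real $z$. Moreover $\la x\ra^{-1}V\in L^1$, and $L^1$ functions of finite Kato norm belong to $H^{-1}$.

Write $\cH=\sigma_3L$ with $\sigma_3=\diag(1,-1)$. Then $L$ is selfadjoint on $\Dom\cH=\{u\in H^1:Lu\in L^2\}$ and has essential spectrum $[\mu,\infty)$. For large $c$ the Born series for $(L+c)^{-1}$ converges from $L^2$ to $C_0$, so $\Dom\cH\subset C_0$. The operator $\sigma_3(L+c)$ is selfadjoint on $H^1$ with the scalar product $\la(L+c)\cdot,\cdot\ra$. Its group extends to $H^{-1}$, and by interpolation to $L^2$. Adding the bounded operator $-c\sigma_3$ gives the exponentially bounded group $e^{it\cH}$ on $H^1$ and $L^2$. It conserves $\la Lu,u\ra=[\cH u,\bar u]$.

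By the analytic Fredholm theorem, the spectrum outside $\Sigma$ consists of isolated eigenvalues lying in a horizontal strip. Their Riesz projections have finite rank and are symmetric for $[\cdot,\cdot]$. Also $\cE_\lambda\perp\cE_{\lambda'}$ for $\lambda\ne\lambda'$. If $\sigma_1$ exchanges the two components, then $\sigma_1\cH\sigma_1=-\cH$. It therefore suffices to study the half-line $[\mu,\infty)$.

\begin{lemma}\label{L:abs}
Let $0\le w\in L^2_{\rm loc}$, and suppose that $w\in L^\infty$ or $|V|w\in L^1$. If $a\in\{0,1\}$ and $w\le C\la x\ra^{-a}+CG*(|V|w)$, then $w\les\la x\ra^{-a}$.
\end{lemma}

\begin{proof}
Split $|V|=U'+U''$ into nonnegative parts, with $U'$ bounded and compactly supported and $\|U''\|_\cK$ small. Then $G*(U'w)\les\la x\ra^{-1}$. The operator $Sw=CG*(U''w)$ has norm at most $\frac12$ on $L^\infty$ and on $L^1(U''dx)$. The same is true on $\la x\ra^{-1}L^\infty$, because $\la x\ra\le\la x'\ra+|x-x'|$. Iteration gives $w\le C'\la x\ra^{-a}+S^nw$, and $S^nw\to0$ in $L^1_{\rm loc}$.
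\end{proof}

The next lemma is a version of Agmon's bootstrap~\cite{Ag} for the Kato class. We call a function rapidly decreasing if it is $O(\la x\ra^{-n})$ for every $n$.

\begin{lemma}\label{L:emb}
Let $z_0\in\R\setminus\{0\}$ and $\lambda_0=\mu+z_0^2$. Let $u$ be bounded, with $y=(\cH-\lambda_0)u$ rapidly decreasing, and put $\eta=y-Vu$. Assume one of the following:
\begin{enumerate}
\item[a)] $u\in L^2$;
\item[b)] $\eta\in L^1$, $u=R_0(z_0)\eta$, and $\hat\eta_1=0$ on the sphere $|\xi|=|z_0|$.
\end{enumerate}
Then $u=R_0(z_0)\eta$ and $u$ is rapidly decreasing. In particular, all elements of $\cE_{\lambda_0}$ are rapidly decreasing.
\end{lemma}

\begin{proof}
In case a), let $z=z_0+i\epsilon$ and $\epsilon\to0+$ in the identity $u=R_0(z)\eta+(z_0^2-z^2)R_0(z)u$. The last term tends to zero in $L^2$. The first converges pointwise to $R_0(z_0)\eta$, since $\|\eta\|_\cK<\infty$.

Choose a smooth $\chi$ equal to $1$ on $[\frac14,1]$ and to $0$ on $[-1,-\frac14]$. For $|x|\ge1$ and $r=|x-x'|$ put
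\[
W_x(x')=\frac{iz_0}{8\pi^2}\int_{S^2}e^{iz_0\omega\cdot(x-x')}\chi\Big(\omega\cdot\frac x{|x|}\Big)d\omega
=\frac{iz_0}{4\pi}\int_{-1}^1e^{iz_0r\theta}p(\theta)\,d\theta.
\]
Here $p(\theta)$ is the mean of the cutoff over the circle $\omega\cdot(x-x')=r\theta$. It is smooth, uniformly in $x,x'$. Integration by parts gives $|W_x|\les r^{-1}$, and likewise $|\nabla W_x|\les r^{-1}$. If $|x'|\le|x|/2$, then $p=1$ near $\theta=1$ and $p=0$ near $\theta=-1$. In that region $W_x(x')=e^{iz_0r}/(4\pi r)+O(r^{-n-1})$ for every $n$.

We claim that $\int W_x\eta_1=0$. In case b) this is Fubini's theorem. In case a), test $(-\Delta-z_0^2)u_1=\eta_1$ against $W_x$ times a cutoff at scale $T$. Since $(-\Delta-z_0^2)W_x=0$, the result is $O(T^{-1/2}\|u\|_2)$ as $T\to\infty$.

We may thus subtract $W_x$ from the first entry of the kernel of $R_0(z_0)$. The second entry decays exponentially. Hence
\[
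\la x\ra^n|u|\les G*(\la\cdot\ra^n|\eta|)\les\la x\ra^{-1}+G*(|V|\la\cdot\ra^n|u|)\qquad(|x|\ge1).
\]
By Lemma~\ref{L:abs}, if $\la x\ra^nu$ is bounded then so is $\la x\ra^{n+1}u$. The last assertion follows by induction along a Jordan chain.
\end{proof}

We turn to the threshold. For an integer $s\ge0$ let
\[
\cN^s=\{k\in\cN_\mu:\ |(\cH-\mu)^jk|\les\la x\ra^{-s-2j}\text{ for all }j\ge0\}.
\]
The Taylor remainder bound in the next proof is of the kind used by Sawyer~\cite{Saw}, and by Beceanu~\cite{Bec2} for scalar eigenfunctions.

\begin{lemma}\label{L:thr}
\emph{i)} $\cN^1=\cN_\mu$, $\cN^2=\cE_\mu$, and $\cN^3=\{k\in\cN_\mu:|k|\les\la x\ra^{-3}\}$. In particular $(\cH-\mu)\cN_\mu\subset\cN^3$. Every $k\in\cN_\mu$ satisfies $k=R_0(0)\big((\cH-\mu)k-Vk\big)$.

\emph{ii)} Let $k=(u,v)\in\cN^s$ with $s\in\{1,2,3\}$. Then $v\in L^1$, and
\begin{equation}\label{eq:riesz}
\hat u(\xi)=|\xi|^{s-3}\sum_\nu m_\nu(\xi/|\xi|)\hat f_\nu(\xi)\qquad(\xi\ne0).
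\end{equation}
The sum is finite, $f_\nu\in L^1$, and the $m_\nu$ are polynomials of parity $(-1)^{s-1}$.

\emph{iii)} For $s=1,2$, the function $b_s(k)(\omega)=\lim_{r\to0}r^{3-s}\hat u(r\omega)$ on $S^2$ vanishes identically if and only if $k\in\cN^{s+1}$. If $\cH k=\mu k$, then $b_1(k)$ is constant and $b_2(k)$ is linear in $\omega$.
\end{lemma}

\begin{proof}
Write $k_j=(\cH-\mu)^jk=(u_j,v_j)$, with $k_m=0$, and $f_j=-(Vk_j)_1$. Then
\begin{equation}\label{eq:chain}
-\Delta u_j=u_{j+1}+f_j,\qquad(-\Delta+2\mu)v_j=-v_{j+1}+(Vk_j)_2.
\end{equation}
The second equation gives
\begin{equation}\label{eq:v}
|v_i|\les\sum_{j\ge i}\big(e^{-\sqrt\mu|\cdot|}G\big)*|Vk_j|.
\end{equation}

\emph{Claim.} If $k\in\cN^s$, $s\ge0$, then $u_0=h_0+o(|x|^{-s})$, where $h_0$ is smooth away from the origin and homogeneous of degree $-s$. If $h_0=0$, then $k\in\cN^{s+1}$.

Put $n_j=s+2j$ and $w=\sum_j\la x\ra^{n_j}|k_j|\in L^\infty$. Then $\la x\ra^{n_j-1}f_j\in L^1$. Let $G_l=c_l|x|^{2l-1}$, with $G_0=G$ and $-\Delta G_{l+1}=G_l$. By \eqref{eq:chain}, $u_i-\sum_{j\ge i}G_{j-i}*f_j$ is tempered and polyharmonic, so it is a polynomial. For $n\ge2l$ one has
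\[
\Big|G_l(x-x')-\sum_{|\gamma|<n}\frac{(-x')^\gamma}{\gamma!}\partial^\gamma G_l(x)\Big|\les\frac{|x'|^n}{|x|^{n-2l}\,|x-x'|}.
\]
For $|x'|\le|x|/2$ this is Taylor's theorem. Otherwise $|x-x'|\le3|x'|$, and each term obeys the bound separately. Taking $l=j-i$ and $n=n_j$, we obtain
\begin{equation}\label{eq:asym}
|u_i-h_i|\les|x|^{-n_i}\,G*(|V|w)=o(|x|^{-n_i}),
\end{equation}
where $h_i$ is a finite sum of homogeneous functions of degrees $\ge-n_i$. Since $u_i=O(|x|^{-n_i})$, the terms of each degree $>-n_i$ cancel.

As $r\to\infty$, we have $r^{n_i}u_i(r\cdot)\to h_i$ and $r^{n_i+2}f_i(r\cdot)\to0$ in $L^1_{\rm loc}(\R^3\setminus\{0\})$. Hence $-\Delta h_i=h_{i+1}$ away from the origin. If $h_0=0$, then all $h_i$ vanish, and \eqref{eq:v}, \eqref{eq:asym} give $w\les\la x\ra^{-1}+G*(|V|w)$. Lemma~\ref{L:abs} proves the claim.

We show $\cN_\mu=\cN^1$ by induction on $m$. By the induction hypothesis, $k_1\in\cN^1$. Since $k\in C_0$,
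\[
r^2u_1(r\cdot)=-\Delta\big(u_0(r\cdot)\big)-r^2f_0(r\cdot)\to0
\]
as distributions on $\R^3\setminus\{0\}$. The claim, applied to $k_1$ with $s=1$ and then $s=2$, yields $k_1\in\cN^3$. Thus $k\in\cN^0$, and the claim with $s=0$ yields $k\in\cN^1$. The claim also gives $\cE_\mu\subset\cN^2$ and the description of $\cN^3$. Conversely, if $k\in\cN^2$ then $k_j\in L^2$ and $Vk_j\in H^{-1}$, so $k\in\cE_\mu$. The integral equation follows from Liouville's theorem. This proves i).

For $s\ge1$ we have $Vk_j\in L^1$, so $v\in L^1$ by \eqref{eq:v}. For $\xi\ne0$ we have $\hat u=\sum_j|\xi|^{-2j-2}\hat f_j$. Taylor's formula with integral remainder gives
\[
\hat f_j(\xi)=p_j(\xi)+\sum_{|\gamma|=n_j-1}\xi^\gamma\hat f_{j\gamma}(\xi),\qquad\deg p_j<n_j-1.
\]
Here $\hat f_{j\gamma}$ is a weighted average of $(\partial^\gamma\hat f_j)(\theta\xi)$ over $0\le\theta\le1$, so $f_{j\gamma}\in L^1$. Away from $\xi=0$, the sum $\sum_j|\xi|^{-2j-2}p_j$ is the Fourier transform of the terms of degree $>-s$ in the expansion of $u_0$. For $s\le3$ these terms are locally integrable, and we saw that they cancel. This proves ii).

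In the same way, for $s=1,2$ the Fourier transform of $h_0$ equals $|\xi|^{s-3}b_s(k)(\xi/|\xi|)$. Together with the claim, this gives the equivalence in iii). If $\cH k=\mu k$, only $j=0$ occurs, which gives the last assertion.
\end{proof}

It follows that for $s=1,2$
\[
\alpha_s(k,k')=\frac1{16\pi^2}\int_{S^2}b_s(k)(\omega)\,b_s(k')(-\omega)\,d\omega
\]
is a symmetric form on $\cN^s$ with null space $\cN^{s+1}$. On real functions it is real and nonnegative.

We shall also use Green's identity in the following form. Let $z_0\in\R$, and let $u=R_0(z_0)(y-Vu)$ and $\tilde u=R_0(z_0)(\tilde y-V\tilde u)$ be bounded, with $Vu,V\tilde u\in L^1$ and $y,\tilde y=O(\la x\ra^{-3})$. The double integral $[y-Vu,R_0(z_0)(\tilde y-V\tilde u)]$ converges absolutely, and therefore
\begin{equation}\label{eq:green}
[y,\tilde u]=[u,\tilde y].
\end{equation}

\begin{lemma}\label{L:fin}
For each $\lambda\in\Sigma$ the space $\cN_\lambda$ is finite-dimensional. If $\mu$ is not an eigenvalue, then $d\le1$. Under \emph{A2)}, the form $[\cdot,\cdot]$ is nondegenerate on $\ker(\cH-\lambda)$, this kernel equals $\cE_\lambda$, and $d\le4$.
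\end{lemma}

\begin{proof}
Let $\lambda=\mu+z_0^2$. By Lemmas~\ref{L:emb} and~\ref{L:thr}, $k\mapsto Vk$ embeds the kernel of $\cH-\lambda$ on $\cN_\lambda$ into that of $I+VR_0(z_0)$ on $L^1$, which is finite-dimensional. Since $(\cH-\lambda)\cN_\lambda\subset\cE_\lambda$, it remains to bound the length $m$ of a chain $g,\dots,(\cH-\lambda)^{m-1}g$ in $\cE_\lambda$. The form $\la Lu,u\ra=[\cH u,\bar u]$ vanishes on the span of the $(\cH-\lambda)^jg$ with $j\ge m/2$. Hence $\lfloor m/2\rfloor$ is at most the number of nonpositive eigenvalues of $L$.

If $\cE_\mu=0$, then $(\cH-\mu)\cN_\mu=0$, and $d\le1$ by Lemma~\ref{L:thr}~iii).

Assume A2), and let $\cH g=\lambda g$ with $0\ne g\in\Dom\cH$. With $p=g_1+g_2$, $q=g_1-g_2$ and $L_+=-\Delta+\mu-V_1-V_2$, this reads
\begin{equation}\label{eq:pq}
L_+p=\lambda q,\qquad L_-q=\lambda p.
\end{equation}
Thus $[g,\bar g]=\lambda^{-1}\la L_-q,q\ra\ne0$, since $L_-q=0$ would force $p=q=0$. By \eqref{eq:green}, $g\notin(\cH-\lambda)\cN_\lambda$. Hence $(\cH-\lambda)\cN_\lambda=0$, and $d\le1+3$ by Lemma~\ref{L:thr}~iii).
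\end{proof}

\section{Resolvent expansions at thresholds and embedded eigenvalues}

Let $D=J+i[0,\delta]$, where $J$ is a compact interval and $0<\delta\le\sqrt\mu$. Let $\cA=\cA(D)$ consist of the functions $a\in C(D)$, holomorphic in the interior, such that $a(z)=\int e^{iz\rho}d\nu(\rho)$ on $J$ for some finite measure $\nu$. It is a unital Banach algebra with the norm $\max(\sup_D|a|,\inf\|\nu\|)$, and it contains the functions holomorphic near $D$. We write $L^p_D$ for the Bochner space $L^p(\R^3;\cA^2)$. A bounded operator on $L^1$ extends to a bounded $\cA$-linear operator on $L^1_D$, with a bound independent of $D$.

For $r\ge0$, the functions $e^{izr}$ and $e^{-r\sqrt{2\mu+z^2}}$ have norm at most one. (The second is a superposition of Gaussians with positive weights.) So the kernel of $R_0$ has $\cA$-norm $\les G(x)$, and $VR_0$ has norm $\les\|V\|_\cK$ on $L^1_D$, uniformly in $D$. The kernel of $R_0'=\partial_zR_0$ is
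\begin{equation}\label{eq:der}
\frac1{4\pi}\diag\Big(ie^{iz|x|},\ \frac z{\sqrt{2\mu+z^2}}\,e^{-\sqrt{2\mu+z^2}\,|x|}\Big).
\end{equation}

Fix $z_0\in\R$, and take $J=[z_0-\delta,z_0+\delta]$ until the end of the proof of Proposition~\ref{P:loc}. Dilation toward $z_0$ is a contraction of $\cA$, and $\|z-z_0\|_\cA\les\delta$. Therefore
\begin{equation}\label{eq:div}
\Big\|\frac{a-a(z_0)}{z-z_0}\Big\|_\cA\le\|a'\|_\cA,\qquad\|a-a(z_0)\|_\cA\les\delta\|a'\|_\cA.
\end{equation}
Applying the same reasoning to exponentials on $J$ and using dominated convergence, we see that $\|a-a(z_0)\|_\cA\to0$ as $\delta\to0$ for each fixed $a\in\cA$. The same holds in $L^1_D$.

For $z_0=0$ we also use the algebra $\cB=\{a\in\cA:za'\in\cA\}$, with norm $\|a\|_\cA+\|za'\|_\cA$. By \eqref{eq:div}, $a'\in\cA$ is equivalent to $a-a(0)\in z\cB$.

\begin{lemma}\label{L:free}
Let $z_0=0$, $g,\tilde g\in\cN^3$ and $e,\tilde e\in\cN^2$. Then:
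\begin{enumerate}
\item[i)] $R_0g$, $R_0'g$, $R_0e$ and $zR_0'e$ lie in $L^\infty_D$, while $|V|R_0g$ and $z|V|R_0e$ lie in $L^1_D$;
\item[ii)] $[R_0'g,\tilde g]\in\cA$, $[R_0e,g]\in\cB$ and $z[R_0e,\tilde e]\in\cB$;
\item[iii)] at $z=0$, $z[R_0e,\tilde e]$ takes the value $i\alpha_2(e,\tilde e)$, and for $k,\tilde k\in\cN_\mu$ the function $[R_0'(\cH_0-\mu)k,(\cH_0-\mu)\tilde k]$ takes the value $i\alpha_1(k,\tilde k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second components of $g$ and $e$ are in $L^1\cap L^\infty$. For them, i) and ii) follow from the kernel bounds above. Second components do not contribute to iii), by \eqref{eq:der}. So we consider first components only.

For a polynomial $m$ let
\[
E_m(z,x)=\frac i{8\pi^2}\int_{\omega\cdot x>0}m(\omega)e^{iz\omega\cdot x}d\omega=\int_0^1e^{iz|x|\theta}p_x(\theta)\,d\theta.
\]
Here $p_x$ is a polynomial whose degree and coefficients are bounded uniformly in $x$. Integration by parts in $\theta$ gives
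\begin{equation}\label{eq:Em}
\|E_m(\cdot,x)\|_\cB\les1,\qquad\|zE_m(\cdot,x)\|_\cA\les|x|^{-1}.
\end{equation}
For even $m$ and $\Ima z>0$, polar coordinates give
\[
\frac1{(2\pi)^3}\int\frac{m(\xi/|\xi|)e^{ix\cdot\xi}}{|\xi|^2(|\xi|^2-z^2)}d\xi
=\frac1{16\pi^3}\int_{S^2}m(\omega)\int_\R\frac{e^{ir\omega\cdot x}}{r^2-z^2}\,dr\,d\omega=\frac{E_m(z,x)}z.
\]
Applying $-i\partial_{x_j}$ shows that for odd $m$ the multiplier $m|\xi|^{-1}(|\xi|^2-z^2)^{-1}$ has kernel $E_m$. Now suppose $\hat w=|\xi|^{-n}\sum m_\nu\hat f_\nu$, with $f_\nu\in L^1$ and $m_\nu$ of parity $(-1)^n$. Then
\begin{equation}\label{eq:type}
(-\Delta-z^2)^{-1}w=\begin{cases}z^{1-n}\sum E_{m_\nu}*f_\nu,&n=1,2,\\ G*w+z\sum E_{m_\nu}*f_\nu,&n=0.\end{cases}
\end{equation}
For $n=0$ we have $|G*w|\les G*\sum|f_\nu|$, since the kernel of $m_\nu|\xi|^{-2}$ is $O(|x|^{-1})$.

By \eqref{eq:riesz}, formula \eqref{eq:type} applies to $g_1$ with $n=0$ and to $e_1$ with $n=1$. Also $G*g_1$ is bounded, since $g=O(\la x\ra^{-3})$. So i) follows from \eqref{eq:Em}. The pairing of $(-\Delta-z^2)^{-1}u$ with $\tilde u$ is the value of \eqref{eq:type} at $x=0$ for $\hat w(\xi)=\hat u(\xi)\hat{\tilde u}(-\xi)$. The three cases in ii) correspond to $n=0,1,2$.

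Finally, $E_m(0,x)=\frac i{16\pi^2}\int_{S^2}m$ for even $m$. The case $n=2$ gives the first value in iii). For the second, note that the first component of $(\cH_0-\mu)k\in L^1+\cN^3$ has Fourier transform $|\xi|^2\hat u$, and differentiate the case $n=0$.
\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{P:loc}
Let $\lambda_0=\mu+z_0^2$ and let $\delta$ be small. Then $R(z)$ exists for $z\in D\setminus\R$, and $\Phi(z)=[R(z)f,h]$ has the following properties.

\emph{i)} If $z_0\ne0$ and $f,h\in L^1\cap L^\infty$ are orthogonal to $\cE_{\lambda_0}$, then $\Phi\in\cA$ and $\|\Phi'\|_\cA\les\|f\|_1\|h\|_1$.

\emph{ii)} Let $z_0=0$. Let $f=f_0+e$ and $h=h_0+\tilde e$ be orthogonal to $\cE_\mu$, where $f_0,h_0\in L^1\cap L^\infty$ and $e,\tilde e\in\cE_\mu$. Call $f$ \emph{regular} if $e\in\cN^3$ and $f\perp\cN_\mu$, and likewise for $h$. If $n\in\{0,1,2\}$ of the functions $f,h$ are regular, then
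\[
\Phi(z)={\rm const}+z^{n-1}a(z),\qquad\|a\|_\cB\les(\|f_0\|_1+\|e\|_2)(\|h_0\|_1+\|\tilde e\|_2).
\]

\emph{iii)} If in addition $[\cdot,\cdot]$ is nondegenerate on $\cE_\mu$, then
\[
\lim_{z\to0}z\Phi(z)=i\alpha_2(e,\tilde e)+i\gamma(f)\cdot\gamma(h).
\]
Here $\gamma$ is a vector of real linear functionals. When $e\in\cN^3$, one has $\gamma(f)=0$ if and only if $f$ is regular.
\end{proposition}

\begin{proof}
Let $\cG=\cE_{\lambda_0}$ if $z_0\ne0$, and $\cG=\cN^3$ if $z_0=0$. In both cases $(\cH-\lambda_0)\cN_{\lambda_0}\subset\cG$, and the pairing of $\cG$ with $\cN_{\lambda_0}$ converges absolutely. Put
\[
\cM=\{k\in\cN_{\lambda_0}:k\perp\cG\},\qquad\cG^0=\cM\cap\cG.
\]
Choose $Z\subset C_c^\infty$, spanned by real functions, such that $[\cdot,\cdot]$ is a perfect pairing between $Z$ and $\cM$. Let $Y=\cG\oplus Z$. All these spaces are invariant under complex conjugation.

\medskip\noindent{\bf Step 1: A constrained problem.}
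Given $f$ and $k\in\cM$, we seek $u$ and $y\in Y$ with
\begin{equation}\label{eq:grushin}
(\cH-\lambda)u=f+y,\qquad u-k\perp Y.
\end{equation}
The substitution $u=R_0(\varphi+y)$ leads to the operator
\[
\cT(z):L^1\oplus Y\to L^1\oplus Y^*,\qquad
\cT(\varphi,y)=\big(\varphi+VR_0(\varphi+y),\ [\varphi+y,R_0\,\cdot\,]\big).
\]
By Lemmas~\ref{L:emb} and~\ref{L:free} it is bounded, and so is its $\cA$-valued version. The operator $\cT(z_0)$ is a compact perturbation of an isomorphism. We show that it is injective.

Let $\cT(z_0)(\varphi,y)=0$, $\eta=\varphi+y$ and $u=R_0(z_0)\eta$. Then $\varphi=-Vu$, $(\cH-\lambda_0)u=y$ and $u\perp Y$. Since $|V||u|\in L^1$, Lemma~\ref{L:abs} shows that $u$ is bounded. For $k\in\cM$, \eqref{eq:green} gives $[y,k]=[u,(\cH-\lambda_0)k]=0$. So the $Z$-component of $y$ vanishes, and $y\in\cG$.

If $z_0=0$, then $u\in C_0$, and hence $u\in\cN_\mu$. If $z_0\ne0$, note that $[\bar\eta,u]=-[V\bar u,u]$ is real. Therefore
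\[
0=\Ima[\bar\eta,R_0(z_0)\eta]=\frac{z_0}{16\pi^2}\int_{S^2}|\hat\eta_1(z_0\omega)|^2d\omega,
\]
and $u\in\cE_{\lambda_0}$ by Lemma~\ref{L:emb}. In both cases $u\in\cM$ and $u\perp Z$. Thus $u=0$, and then $\varphi=y=0$.

Next, the norm of $\cT-\cT(z_0)$ on the $\cA$-valued spaces tends to zero with $\delta$. Indeed, by \eqref{eq:div} the kernel of $R_0-R_0(z_0)$ has $\cA$-norm $\les\min(|x|^{-1},\delta)$, and for $V\in\cK_0$
\[
\sup_{x'}\int|V(x)|\min(|x-x'|^{-1},\delta)\,dx\to0.
\]
For $y\in Y$, the function $(R_0-R_0(z_0))y$ is $O(\delta)$ in $L^\infty_D$. The remaining entries are fixed elements of $L^1_D$ or $\cA$. Hence a Neumann series inverts $\cT$ on the $\cA$-valued spaces for small $\delta$.

Let $\cX=L^1_D+\cG\otimes\cA$. We obtain solutions $u=R_Yf$ of \eqref{eq:grushin} for $k=0$, and $u=\Psi k$ for $f=0$. For $f_0\in L^1\cap L^\infty$ they have the form
\begin{equation}\label{eq:src}
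R_Yf_0=R_0\eta_{f_0},\quad\|\eta_{f_0}\|_\cX\les\|f_0\|_1,\qquad\Psi k=R_0\zeta_k,\quad\zeta_k\in\cX.
\end{equation}
If $z_0=0$, we can also take $f=e\in\cE_\mu$. For this put $u=R_0(e+\varphi+y)$ and solve $\cT(\varphi,y)=-(VR_0e,[R_0e,\cdot])$. By Lemma~\ref{L:free}, $z$ times the right side is $\cA$-valued and vanishes at $z=0$. Thus
\begin{equation}\label{eq:srce}
R_Ye=R_0(e+z^{-1}\tau_e),\qquad\tau_e\in\cX,\quad\tau_e(0)=0.
\end{equation}

\medskip\noindent{\bf Step 2: Identities for $\Ima z>0$.}
The solutions just constructed are in $L^2$ and satisfy $|V||u|\in L^1$. By Lemma~\ref{L:abs} they are bounded, so $Vu\in H^{-1}$ and $u\in\Dom\cH$. They are unique in $\Dom\cH$. Indeed, if $(\cH-\lambda)u\in Y$ and $u\perp Y$, then $[u,h_0]=[(\cH-\lambda)u,R_Yh_0]=0$ for all $h_0\in L^1\cap L^\infty$.

Let $(u,y)$ solve \eqref{eq:grushin} with data $(f,k)$, and let $(\tilde u,\tilde y)$ solve it with data $(h,\tilde k)$. The symmetry of $\cH$ gives
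\[
[u(z),h]-[y(z),\tilde k]=[f,\tilde u(w)]-[k,\tilde y(w)]+(z^2-w^2)[u(z),\tilde u(w)].
\]
Define $M(k,\tilde k)=[(\cH-\lambda)\Psi k,\tilde k]\in\cA$. Taking $w=z$, we find that $R_Y$ and $M$ are symmetric, and that $y_f=(\cH-\lambda)R_Yf-f$ satisfies
\begin{equation}\label{eq:yf}
[y_f,\tilde k]=-[\Psi\tilde k,f].
\end{equation}
Now differentiate in $z$ at $z=w$. If $u=R_0\eta$ and $\tilde u=R_0\tilde\eta$, we get
\begin{equation}\label{eq:diff}
\partial_z\big([u,h]-[y,\tilde k]\big)=2z[u,\tilde u]=[R_0'\eta,\tilde\eta].
\end{equation}
By \eqref{eq:der} and Lemma~\ref{L:free}, the right side is a bounded bilinear map $\cX\times\cX\to\cA$.

Uniqueness gives $R_Yg=0$ for $g\in\cG$. For $k\in\cG^0$ it gives $\Psi k=k$, and so $M(k,\cdot)=0$. Thus $M$ is a form on $\cM/\cG^0$.

\medskip\noindent{\bf Step 3: Reduction to $M$.}
Suppose that $M(z)$ is nondegenerate on $\cM/\cG^0$. Let $u\in\Dom\cH$ and $(\cH-\lambda)u=f\perp\cG$. Then $u\perp\cG$, because $\cH-\lambda$ maps $\cG$ onto itself. Choose $k\in\cM$ with $u-k\perp Z$. By uniqueness, $u=R_Yf+\Psi k$ and $y_f+(\cH-\lambda)\Psi k=0$. By \eqref{eq:yf},
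\[
M(k,\tilde k)=[\Psi\tilde k,f]\qquad\text{for all }\tilde k\in\cM.
\]
For $f=0$ this forces $u=k\in\cG^0$, and so $u=0$. Hence $R(z)$ exists. For $f,h\perp\cG$ we obtain
\begin{equation}\label{eq:krein}
\Phi=[R_Yf,h]+\sum_{i,j}[\Psi k_i,h]\,(M^{-1})_{ij}\,[\Psi k_j,f],
\end{equation}
where the $k_j$ form a basis of $\cM$ modulo $\cG^0$.

If $z_0\neq0$, then $\cM=\cG^0$ and $\Phi=[R_Yf,h]$. So i) follows from \eqref{eq:src} and \eqref{eq:diff}.

\medskip\noindent{\bf Step 4: Inversion of $M$ at the threshold.}
Let $z_0=0$. By Lemma~\ref{L:thr}~i), $\cT(0)$ maps $(-Vk,(\cH-\mu)k)$ to $(0,[k,\cdot])$. Therefore $\Psi(0)k=k$, $\zeta_k(0)=(\cH_0-\mu)k$ and $M(0)=0$. Using \eqref{eq:src} and \eqref{eq:srce} for the functions below, \eqref{eq:diff} for their derivatives, and Lemma~\ref{L:free}, we obtain
\begin{equation}\label{eq:table}
\begin{aligned}
&[R_Yf_0,h_0]\in\C+z\cB,&&[R_Yf_0,e]\in\cB,&&z[R_Ye,\tilde e]\in\cB,\\
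&[\Psi k,f_0]\in[k,f_0]+z\cB,\quad&&[\Psi k,e]\in\cB,\quad&&M(k,\tilde k)\in z\cB.
\end{aligned}
\end{equation}
The $\cB$-norms involve $f_0,h_0$ only through their $L^1$ norms. For instance, the most singular entry follows from
\begin{align*}
z[R_Ye,\tilde e]&=z[R_0e,\tilde e]+[\tau_e,R_0\tilde e],\\
z^2\partial_z[R_Ye,\tilde e]&=[R_0'(ze+\tau_e),z\tilde e+\tau_{\tilde e}].
\end{align*}
By Lemma~\ref{L:free}~iii), $z[R_Ye,\tilde e]$ equals $i\alpha_2(e,\tilde e)$ at $z=0$, and $M'(0)=-i\alpha_1$.

Write $\cM=\cM_1\oplus\cM_2\oplus\cG^0$, where $\cM_2\oplus\cG^0=\cM\cap\cE_\mu$. Choose real bases of $\cM_s$ that are orthonormal for $\alpha_s$. Let $\tilde k\in\cM_2$. Since $(\cH-\mu)\tilde k\in\cG$ and $\Psi k\perp\cG$,
\[
M(k,\tilde k)=[\Psi k,(\cH-\lambda)\tilde k]=-z^2[\Psi k,\tilde k].
\]
Moreover $\Psi\tilde k=\tilde k+z^2R_Y\tilde k$ by uniqueness. In block form on $\cM_1\oplus\cM_2$, with $\Lambda=\diag(I,zI)$, these identities say that
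\[
M=-z\,\Lambda\big(z^{-1}\Gamma+N(z)\big)\Lambda,\qquad
\Gamma=\begin{bmatrix}0&0\\0&\Gamma_2\end{bmatrix},\qquad
N(0)=\begin{bmatrix}iI&B\\B^T&iI\end{bmatrix}.
\]
Here $\Gamma_2$ is the Gram matrix of $[\cdot,\cdot]$ on $\cM_2$. The blocks $N_{11}$, $N_{12}$ and $N_{22}$ have entries $-M(k,\tilde k)/z$, $[\Psi k,\tilde k]$ and $z[R_Yk,\tilde k]$, all in $\cB$. The matrix $B$ is real, because $\Psi k$ is real for real $k$ and imaginary $z$.

For real $z\ne0$, the matrix $z^{-1}\Gamma+N(0)$ is the sum of $iI$ and a real symmetric matrix. Its inverse $Q_0(z)$ thus has norm at most one, whatever the rank of $\Gamma$. Being rational, $Q_0$ is holomorphic at $0$. For small $\delta$, a Neumann series shows that
\[
Q:=(z^{-1}\Gamma+N)^{-1}=\big(I+Q_0(N-N(0))\big)^{-1}Q_0
\]
has entries in $\cA$. Differentiating the inverse shows that they are in $\cB$. So Step 3 applies, and \eqref{eq:krein} becomes
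\begin{equation}\label{eq:final}
\Phi=[R_Yf,h]-z^{-1}v_h^TQv_f,\qquad v_f=\Lambda^{-1}\big([\Psi k_j,f]\big)_j.
\end{equation}

For $k\in\cM_2$ we have $[k,f]=0$, so $z^{-1}[\Psi k,f]=z[R_Yk,f]$. Hence $v_f\in\cB$ by \eqref{eq:table}. If $f$ is regular, then $e\in\cG$, so $R_Ye=0$ and $[\Psi k,e]=[k,e]$. In that case \eqref{eq:table} gives $v_f\in z\cB$. Now ii) follows from \eqref{eq:table} and \eqref{eq:final}.

Finally, suppose that the form is nondegenerate on $\cE_\mu$. The space $\cM\cap\cE_\mu$ is the orthogonal complement of $\cG$ in $\cE_\mu$, so its radical is $\cG^0$. Hence $\Gamma_2$ is invertible and $Q(0)=\diag(-iI,0)$. This gives the limit in iii), with $\gamma(f)$ the $\cM_1$-part of $v_f(0)$. Every $k\in\cN_\mu$ becomes orthogonal to $\cG$ after subtracting a suitable element of $\cE_\mu$, so $\cN_\mu=\cE_\mu\oplus\cM_1$. For $e\in\cN^3$ the entries of $\gamma(f)$ are the numbers $[k_j,f]$, $k_j\in\cM_1$. This proves iii).
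\end{proof}

At high energies we adapt the argument of \cite{BG}.

\begin{proposition}\label{P:high}
There is $z_1>0$ such that the following holds uniformly for $D=J+i[0,\sqrt\mu]$ with $J\subset\{|z|\ge z_1\}$ and $|J|\ge1$. The resolvent exists on $D\setminus\R$. For $f,h\in L^1\cap L^\infty$, the function $\Phi=[Rf,h]$ is bounded in $\cA$, and
\[
\Phi'=a_1+\frac z{\sqrt{2\mu+z^2}}\,a_2,\qquad\|a_1\|_\cA+\|a_2\|_\cA\les\|f\|_1\|h\|_1.
\]
Moreover, $\Phi(z)\to0$ as $z\to\pm\infty$ along $\R$.
\end{proposition}

\begin{proof}
Let $T=VR_0$, and suppose first that $V\in C_c^\infty$. On functions supported in a fixed ball, $\|T(z)\|_{2\to2}\les|z|^{-1}$ by Agmon's bound~\cite{Ag}, and $\|T'(z)\|_{2\to2}\les1$. Both $T$ and $T'$ map point masses boundedly into $L^2$. So the kernel $K(z;x,x')$ of $T^3$ and its $z$-derivative are $O(|z|^{-1})$ in $L^2_x$, uniformly in $x'$. They have compact support in $x$. By Sobolev embedding and the maximum principle, $\|a\|_\cA\les\|a\|_{H^1(\partial D)}$. Therefore
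\[
\sup_{x'}\int\|K(\cdot\,;x,x')\|_\cA\,dx\les\Big(\int_{\partial D}|z|^{-2}|dz|\Big)^{1/2}\les z_1^{-1/2}.
\]
By approximation, for any $V\in\cK_0$ the norm of $T^3$ on $L^1_D$ is at most $\frac12$ once $z_1$ is large. Thus $(I+T)^{-1}$ is uniformly bounded on $L^1_D$.

Put $\eta_f=(I+T)^{-1}f$. Step 2 above, with $Y=0$, shows that $R$ exists, $Rf=R_0\eta_f$ and $\Phi'=[R_0'\eta_f,\eta_h]$. The formula for $\Phi'$ now follows from \eqref{eq:der}. The remaining assertions follow from
\[
\Phi=[f,R_0h]-[(I+T)^{-1}VR_0f,R_0h].
\]
Indeed, $|R_0f|\les G*|f|$, and $R_0(z)f\to0$ pointwise by the Riemann--Lebesgue lemma. The same holds for $h$, so dominated convergence applies.
\end{proof}

\section{The spectral representation and $L^2$ bounds}

\begin{cor}\label{C:fin}
The space $\cN$ is finite-dimensional.
\end{cor}

\begin{proof}
In view of Lemma~\ref{L:fin}, we must show that there are finitely many eigenvalues. By Propositions~\ref{P:loc} and~\ref{P:high}, those outside $\Sigma$ accumulate neither on $\Sigma$ nor at infinity.

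Let $\lambda_0\ge\mu$, and let $\cH g=\lambda_1g$ with $\lambda_1>\mu$ close to, but different from, $\lambda_0$. Then $g\in L^1\cap L^\infty$ and $g\perp\cE_{\lambda_0}$. For $h\in L^1\cap L^\infty$ orthogonal to $\cE_{\lambda_0}$, Proposition~\ref{P:loc} shows that $[Rg,h]=[g,h]/(\lambda_1-\lambda)$ is bounded near $\lambda_1$. So $[g,h]=0$ for all such $h$. This means that $g\in\cE_{\lambda_0}$, and hence $g=0$. Proposition~\ref{P:high} excludes large $\lambda_1$ in the same way.
\end{proof}

\begin{lemma}\label{L:Pc}
$P_c$ exists if and only if $[\cdot,\cdot]$ is nondegenerate on $\cE$. In that case $P_c=I-\sum_\lambda P_\lambda$, where $P_\lambda$ projects onto $\cE_\lambda$ along $\cE_\lambda^\perp$.
\end{lemma}

\begin{proof}
Sufficiency is clear. If $P_c$ exists, the transpose of $I-P_c$ with respect to $[\cdot,\cdot]$ has rank $\dim\cE$ and commutes with the flow. Its range is a finite-dimensional invariant subspace. It therefore lies in $\cE$, and so equals $\cE$. Thus $\Ran P_c=\cE^\perp$ and $\cE\cap\cE^\perp=0$.
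\end{proof}

By Lemma~\ref{L:fin}, $P_c$ exists under A2). We shall use the resolvent bounds for two kinds of data, built from $f_0,h_0\in L^1\cap L^\infty$:
\begin{enumerate}
\item[(I)] $f=f_0$ and $h=h_0$ are orthogonal to $\cE$;
\item[(II)] $P_c$ exists, $f=P_cf_0$ and $h=P_ch_0$.
\end{enumerate}
In case (II), for any $\lambda_0$,
\[
\Phi=[R(I-P_{\lambda_0})f_0,(I-P_{\lambda_0})h_0]-\sum_{\lambda'\ne\lambda_0}[RP_{\lambda'}f_0,h_0].
\]
The sum is a rational function of $\lambda$ which is regular at $\lambda_0$ and vanishes at infinity. Its coefficients are $O(\|f_0\|_1\|h_0\|_1)$, since $\cE\subset L^\infty$. Hence in both cases the conclusions of Propositions~\ref{P:loc} and~\ref{P:high} hold for $\Phi$, with bounds $\|f_0\|_1\|h_0\|_1$. In case (II), regularity refers to $f_0-P_\mu f_0$ and $h_0-P_\mu h_0$.

\begin{lemma}\label{L:rep}
In cases \emph{(I)} and \emph{(II)},
\begin{gather*}
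[e^{it\cH}f,h]=I_t(f,h)-I_{-t}(\sigma_1f,\sigma_1h),\\
I_t(f,h)=\lim_{T\to\infty}\frac{e^{it\mu}}{\pi i}\int_{-T}^Te^{itz^2}z\,\Phi(z)\,dz,
\end{gather*}
where the limit is taken in the sense of distributions in $t$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R)$ and $\check\phi(\lambda)=\int e^{it\lambda}\phi(t)\,dt$. For large $c$, Laplace inversion on $t>0$ and on $t<0$ gives
\[
\int[e^{it\cH}f,h]\phi(t)\,dt=\frac1{2\pi i}\Big(\int_{\R+ic}-\int_{\R-ic}\Big)\check\phi(\lambda)\,[(\cH-\lambda)^{-1}f,h]\,d\lambda.
\]
Since $f\perp\cE$, the last factor is holomorphic outside $\Sigma$. It is bounded for large $|\Rea\lambda|$ in the strip. It is continuous up to either side of $\Sigma$, except at $\pm\mu$, where it is $O(|\lambda\mp\mu|^{-1/2})$. The function $\check\phi$ decreases rapidly in the strip, so both contours can be moved to the real axis. On $[\mu,\infty)$ we substitute $\lambda=\mu+z^2$. On $(-\infty,-\mu]$ we use $\sigma_1\cH\sigma_1=-\cH$ and $[\sigma_1f,\sigma_1h]=-[f,h]$.
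\end{proof}

The $L^2$ bound follows from Corollary~\ref{C:fin} by a classical argument with the indefinite energy; compare \cite{CPV,CP,LZ}. We use Pontryagin's theorem~\cite{Pon}: a bounded selfadjoint operator on a Pontryagin space with $\kappa$ negative squares has a $\kappa$-dimensional nonpositive invariant subspace.

\begin{proof}[Proof of Theorem~\ref{T:L2}]
The form $\la Lu,w\ra=[\cH u,\bar w]$ is a compact perturbation of a scalar product on $H^1$. It is nondegenerate on $X=H^1\cap\cE_0^\perp$, so $X$ is a Pontryagin space. The operator $\cH^{-1}$ is bounded and selfadjoint on $X$. The subspace given by Pontryagin's theorem is maximal nonpositive and lies in $\cE$. The space $X_1=H^1\cap\cE^\perp$ is $L$-orthogonal to it, so $\la Lu,u\ra\ge0$ on $X_1$.

A null vector of the form on $X_1$ satisfies $\cH u\in\cE$, and hence $u\in\cE$. By the Fredholm alternative, $\la Lu,u\ra\gtrsim\operatorname{dist}_{H^1}(u,\cE)^2$ on $X_1$. Conservation of the form gives
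\[
\operatorname{dist}_{H^1}(e^{it\cH}u,\cE)\les\|u\|_{H^1}\qquad(u\in X_1).
\]
Take a basis $e_j$ of $\cE$ and $\phi_j\in C_c^\infty$ with $[\phi_i,e_j]=\delta_{ij}$. Put
\begin{equation}\label{eq:Pi}
\Pi f=\sum_j[f,e_j]\phi_j,\quad\Pi'f=\sum_j[f,\phi_j]e_j,\quad U_t=(I-\Pi')e^{it\cH}(I-\Pi).
\end{equation}
Then $U_t$ is uniformly bounded on $H^1$. It is symmetric for $[\cdot,\cdot]$, so it is uniformly bounded on $H^{-1}$, and hence on $L^2$. For $f,h\perp\cE$ we have $[U_tf,h]=[e^{it\cH}f,h]$. This proves the bound.

If the form is nondegenerate on $\ker(\cH-\lambda)$ for all $\lambda\in\Sigma$, there are no Jordan chains over $\Sigma$. Then $e^{it\cH}P_s=e^{it\cH}P_c+\sum_{\lambda\in\Sigma}e^{it\lambda}P_\lambda$ is bounded. Conversely, if $e^{it\cH}P_s$ is bounded, the mean ergodic theorem gives $\Ran P_s\subset\ker(\cH-\lambda)+\overline{\Ran(\cH-\lambda)}$. An element of $\ker(\cH-\lambda)$ orthogonal to this kernel is then orthogonal to both $\Ran P_s$ and $\ker P_s$, so it is zero. The statement about A2) is in Lemma~\ref{L:fin}.
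\end{proof}

\section{$L^1\to L^\infty$ estimates}

\begin{lemma}\label{L:osc}
For $a\in\cA$, any subinterval $J'\subset J$, and $m$ of bounded variation,
\[
\Big|\int_{J'}e^{itz^2}m(z)a(z)\,dz\Big|\les|t|^{-1/2}\big(\sup|m|+\operatorname{Var}m\big)\|a\|_\cA
\]
with an absolute constant. If $J=[-\delta,\delta]$ and $a\in\cB$, then
\[
\Big|\int_Je^{itz^2}za(z)\,dz\Big|\les\frac{\|a\|_\cB}{|t|},\qquad
\lim_{t\to\pm\infty}|t|^{1/2}\int_Je^{itz^2}a(z)\,dz=\sqrt\pi\,e^{\pm i\pi/4}a(0).
\]
\end{lemma}

\begin{proof}
For $a=e^{iz\rho}$, the first and last assertions are van der Corput's lemma and the Fresnel integral. Integrating in $\rho$ gives the general case. For the second assertion, the region $|z|\le|t|^{-1/2}$ is estimated trivially. On the rest, integrate by parts and apply the first assertion to $za'$ with $m=1/z$.
\end{proof}

\subsection{The general case}
Consider data of type (I) or (II) with $\|f_0\|_1=\|h_0\|_1=1$, and fix $\delta$ as in Proposition~\ref{P:loc}~ii). Cover $\delta\le|z|\le z_1$ by finitely many intervals from Proposition~\ref{P:loc}~i). Together with Proposition~\ref{P:high} and Lemma~\ref{L:osc}, integration by parts gives
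\begin{equation}\label{eq:out}
\int_{\delta\le|z|\le T}e^{itz^2}z\Phi\,dz=\frac{e^{it\delta^2}}{2it}\big(\Phi(-\delta)-\Phi(\delta)\big)+O(|t|^{-3/2})+\frac{o_{T\to\infty}(1)}{|t|}.
\end{equation}
On $[-\delta,\delta]$ we have $\Phi={\rm const}+z^{n-1}a$ with $\|a\|_\cB\les1$. The constant contributes neither to \eqref{eq:out} nor, by parity, to the integral over $[-\delta,\delta]$.

If $n=2$, then $\|\Phi'\|_\cA\les1$. We integrate by parts on $[-\delta,\delta]$ as well, and the boundary terms cancel. If $n=0$ or $1$, the boundary term in \eqref{eq:out} is $O(|t|^{-1})$, and we apply Lemma~\ref{L:osc} directly. In all cases, for almost every $t$,
\begin{equation}\label{eq:It}
|I_t(f,h)|\les|t|^{-3/2}+|t|^{-(n+1)/2}.
\end{equation}
The same computation shows that, as $t\to\pm\infty$,
\begin{equation}\label{eq:Ias}
|t|^{1/2}I_t(f,h)=\frac{e^{it\mu\pm i\pi/4}}{i\sqrt\pi}\lim_{z\to0}z\Phi(z)+o(1).
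\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By density we may assume $f,h\in L^1\cap L^\infty$. The spaces $\cE$ and $\cN$ are invariant under $\sigma_1$. Lemma~\ref{L:rep}, \eqref{eq:It} and continuity in $t$ give \eqref{eq:main}, where $n=2$, and \eqref{eq:main2}, where $n\ge0$. Now define $U_t$ by \eqref{eq:Pi}, using a basis of $\cN$ instead of $\cE$. Then $\|U_t\|_{1\to\infty}\les|t|^{-3/2}$ by \eqref{eq:main}, and
\[
K_t:=e^{it\cH}-U_t=\Pi'e^{it\cH}+(I-\Pi')e^{it\cH}\Pi
\]
has rank at most $2\dim\cN$.
\end{proof}

\subsection{The case when $P_c$ exists}
\begin{proof}[Proof of Theorem~\ref{T:Pc}]
The last two assertions follow from Lemmas~\ref{L:fin} and~\ref{L:Pc}. By complex conjugation we may assume $t>0$. Let
\[
S_+=\{f\in L^1:\ P_\mu f\in\cN^3,\ f-P_\mu f\perp\cN_\mu\},\qquad S_-=\sigma_1S_+,
\]
and $S=S_+\cap S_-$. The two conditions defining $S_+$ amount to $\dim\cN^2/\cN^3$ and $\dim\cN^1/\cN^2$ independent linear conditions on the numbers $[f,k]$, $k\in\cN_\mu$. So $S_\pm$ have codimension $d$. Since $\cN_\mu\cap\cN_{-\mu}=0$, the space $S$ has codimension $2d$. Choose $d$-dimensional spaces $W_\pm\subset S_\mp\cap C_c^\infty$ such that $L^1=W\oplus S$, where $W=W_+\oplus W_-$.

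By \eqref{eq:It}, $B_t(f,h)=[e^{it\cH}P_cf,h]$ extends to a bounded symmetric form on $L^1$, of norm $\les t^{-3/2}+t^{-1/2}$. So $F_t=0$ suffices for bounded $t$. If $n$ of the two arguments lie in $S$, then
\begin{equation}\label{eq:Bt}
|B_t(f,h)|\les t^{-(n+1)/2}\|f\|_1\|h\|_1\qquad(t\ge1).
\end{equation}
By \eqref{eq:Ias} and Proposition~\ref{P:loc}~iii), on $W\times W$ we have
\[
\sqrt{\pi t}\,B_t=e^{i(t\mu+\pi/4)}C_+-e^{-i(t\mu+\pi/4)}C_-+o(1),
\]
where $C_-(f,h)=C_+(\sigma_1f,\sigma_1h)$ and
\[
C_+(f,h)=\alpha_2(P_\mu f,P_\mu h)+\gamma(f-P_\mu f)\cdot\gamma(h-P_\mu h).
\]
The Hermitian form $C_\pm(f,\bar h)$ is nonnegative, and its null vectors are exactly those in $S_\pm$. So it is positive definite on $W_\pm$ and vanishes when either argument is in $W_\mp$. Let $\phi_1,\dots,\phi_{2d}$ be a basis of $W$. For large $t$, the matrix $A_t=(B_t(\phi_i,\phi_j))$ is therefore invertible, with $\|A_t^{-1}\|\les t^{1/2}$.

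Define $F_t$ by
\[
t^{-1/2}[F_tf,h]=\sum_{i,j}B_t(f,\phi_i)\,(A_t^{-1})_{ij}\,B_t(\phi_j,h).
\]
It has rank at most $2d$, and it is uniformly bounded from $L^1$ to $L^\infty$ by \eqref{eq:Bt}. The form $B_t-t^{-1/2}[F_t\cdot,\cdot]$ vanishes when either argument is in $W$. On $S\times S$, \eqref{eq:Bt} bounds its norm by a constant times
\[
t^{-3/2}+t^{-1}\,t^{1/2}\,t^{-1}=2t^{-3/2}.
\]
This proves \eqref{eq:ES}.

Conversely, if $F_t$ is any family satisfying \eqref{eq:ES}, then the matrix $([F_t\phi_i,\phi_j])=t^{1/2}A_t+O(t^{-1})$ is invertible for large $t$. Hence $\rank F_t\ge2d$.
\end{proof}

\subsection{Sharpness}\label{sec:ex}
\begin{proposition}
Theorems~\ref{T:main} and~\ref{T:Pc} fail for smooth potentials satisfying \emph{A2)}, \emph{A4)}, and \emph{A3)} with $\beta=2$.
\end{proposition}

\begin{proof}
Take $V_2=0$, so that $\cH=\diag(H+\mu,-H-\mu)$ with $H=-\Delta-V_1$. By Kato's theorem, $H$ has no positive eigenvalues \cite[Theorem XIII.58]{RS}.

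For $V_1=\la x\ra^{-2}$ and $\mu>1$, the operator $H$ has infinitely many eigenvalues in $[-1,0)$ \cite[Theorem XIII.6]{RS}, with exponentially decaying eigenfunctions. On the span of any $n$ of these, the flow is a unitary matrix. So no correction of rank less than $n$ leaves a decaying remainder, and Theorem~\ref{T:main} fails.

Next let $\phi=\la x\ra^{-3/2}$ and $V_1=-\Delta\phi/\phi$. Then $\la Hu,u\ra=\int\phi^2|\nabla(u/\phi)|^2$ and $\phi\notin L^2$. Thus $H\ge0$, there are no eigenvalues, and $P_c=I$. Let $0\le f\in C_c^\infty$ be nonzero, and let $u=\chi(\kappa x)\phi$ for a standard cutoff $\chi$. As $\kappa\to0$,
\[
\la(H+\kappa^2)^{-1}f,f\ra\ge\frac{|\la f,u\ra|^2}{\la(H+\kappa^2)u,u\ra}\gtrsim\frac1{\kappa^2|\log\kappa|}.
\]
By the spectral theorem, the left side is at most $2|\la(H+i\kappa^2)^{-1}f,f\ra|$. A bound $|\la e^{itH}f,f\ra|\les\la t\ra^{-\epsilon}$ with $0<\epsilon<1$ would make this $O(\kappa^{2\epsilon-2})$, a contradiction. So $e^{it\cH}P_c$ does not decay at any power rate.
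\end{proof}

\begin{proposition}
There are $V_1,V_2\in C_c^\infty$ and an eigenfunction $g$ of $\cH$ at $\mu$ with $g\perp\cE$. For this potential, $P_c$ does not exist and $\sup_t\|e^{it\cH}P_s\|_{2\to2}=\infty$.
\end{proposition}

\begin{proof}
Let $r=|x|$ and $\Delta_5=\partial_r^2+\frac4r\partial_r$, so that $\Delta(x_1P(r))=x_1\Delta_5P$. Choose a smooth radial $Q$, equal to $r^{-3}$ for $r\ge3$, whose only zero is a simple one at $r=2$, and with $\Delta_5Q(2)<0$. Then choose a smooth radial $P>0$, equal to $r^{-3}$ for $r\ge3$, such that
\[
\mu P(2)=-\Delta_5Q(2),\qquad\int_0^\infty PQ\,r^4dr=0.
\]
This is possible because $Q$ changes sign. The formulas
\[
V_1+V_2=\frac{(-\Delta_5+\mu)P-\mu Q}P,\qquad V_1-V_2=\frac{(-\Delta_5+\mu)Q-\mu P}Q
\]
define radial potentials in $C_c^\infty$. The pair $(p,q)=(x_1P,x_1Q)$ solves \eqref{eq:pq} with $\lambda=\mu$. The corresponding eigenfunction $g$ satisfies $[g,g]=\int pq=0$.

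We arrange that $g$ is the only eigenfunction of its angular type, up to scalars. Given a solution $(x_1\tilde P,x_1\tilde Q)$ which is regular at the origin, put $w=\tilde P/P-\tilde Q/Q$ and $j=r^4(P\tilde P'-P'\tilde P)$. The Wronskian identity gives $j=-r^4(Q\tilde Q'-Q'\tilde Q)$, so for $r>2$
\[
w'=r^{-4}(P^{-2}+Q^{-2})\,j,\qquad j'=\mu r^4PQ\,w.
\]
The regular solutions, taken modulo $g$, give a line of values $(w,j)(3)$. This line depends only on $P,Q$ on $[0,3]$.

A second eigenfunction exists only if this line contains the exponentially decaying solution. For that solution, taken real, $wj$ increases to zero. So $\rho=w/j$ is finite, and it solves
\[
\rho'=r^{-4}(P^{-2}+Q^{-2})-\mu r^4PQ\rho^2.
\]
Now replace $(P,Q)$ by $(\theta P,Q/\theta)$, where $\theta-1\ge0$ is a nonzero bump function supported in $(3,4)$. This preserves $PQ$ and $\rho(4)$, and it increases $P^{-2}+Q^{-2}$. It therefore changes $\rho(3)$. So for at least one of the two choices there is no second eigenfunction.

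Finally, $g\notin(\cH-\mu)\cE_\mu$ by Lemma~\ref{L:thr}, since $g$ is not $O(|x|^{-3})$. Hence $g$ spans the part of $\cE_\mu$ of its angular type, and $g\perp\cE$. The last assertions follow from Lemma~\ref{L:Pc} and Theorem~\ref{T:L2}.
\end{proof}

\end{document}
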